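# Provably fast minibatch Langevin sampling of feedforward networks trained on as many examples as weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zambon, Caruso, Zecchina and Tiana gave numerical evidence that a minibatch Langevin scheme samples the Boltzmann distribution of a neural network efficiently when the number of examples $P$ is proportional to the number of weights $N$. Their scheme approximates the gradient noise and has no convergence guarantee. We introduce a collisional Langevin (cL) dynamics that also uses one minibatch per step, but makes no approximation of the noise. For networks with one hidden layer of smooth units and fixed readouts, we prove that it is efficient at $P\propto N$. Although the potential is not convex, the Boltzmann distribution at temperatures $T\gtrsim1/N$ is exponentially close to a strongly log-concave one. This holds for labels produced by a random teacher and for the classification task of Zambon et al. The dynamics relaxes in $N^{o(1)}$ epochs and equilibrates from random weights in $N^{1+o(1)}$ epochs. The width needed is of order $P/d$, with $d$ the input dimension, whereas earlier guarantees require a width or a number of weights of order $P^2$.

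## I. Introduction

Drawing the weights of a network from a Boltzmann distribution is a way both to study its low-loss region and to train it. On large datasets this is affordable only if each move looks at a few examples. The pseudo-Langevin (pL) algorithm of Ref. [1] does so by counting the minibatch noise as part of the heat bath. In simulations with $P=5N$ it scales better than hybrid Monte Carlo, and it generalizes well at intermediate temperatures.

Two questions remain open. The first is accuracy, since pL, like other stochastic-gradient integrators [2–4], is biased at finite step size. The second is equilibration, since the potential is not convex and short-time diffusion does not show that equilibrium has been reached.

Piecewise deterministic samplers answer the first question, because they remain exact under subsampling [5,6]. Much less is known about the second. Tiwary, Jhajharia and Banerjee [7] proved a global log-Sobolev inequality for two-layer networks whose width is at least of order $P^2$. McDonald and Barron [8] obtained rapid sampling, with fixed readouts and an $\ell_1$ prior, when $N\gtrsim(\beta P)^2$, where $\beta$ is the inverse temperature per example. For $P\propto N$ there are replica calculations and simulations [9] but, to our knowledge, no published mixing bound. Even log-concavity would not give the desired cost. The high-accuracy stochastic-gradient bound of Chen et al. [10] contains the squared size of the noise, which for single examples is bounded by a quantity of order $P^2$.

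Here we answer both questions at $P\propto N$ for networks with one hidden layer. The proof rests on two facts. At equilibrium, the residuals of the loss are too disordered for any single neuron to exploit, so the loss can be replaced by a convexified one. Moreover, the friction generated by minibatches is dominated by the curvature of the loss, so it barely slows the dynamics.

## II. Methods

### A. The model and task

The inputs $x_1,\dots,x_P\in\mathbb R^d$ are i.i.d. unit vectors with $\mathbb E\exp[d(u\cdot x)^2/\kappa^2]\le2$ for every unit vector $u$. There are $K\ge2$ classes. The network has $m$ hidden units, $N=md$ weights and logits

$$
f_w(x)=\frac{s}{\sqrt m}\sum_{j=1}^m a_j\,\sigma(w_j\cdot x)\in\mathbb R^K,\qquad 0<s\le1 .
$$

The readouts $a_j$ are fixed, and each of the values $\pm e_1,\dots,\pm e_K$ occurs $m/2K$ times. The activation is $C^2$ with $|\sigma'|\le1$. We let $B\ge1$ bound the sum of $\sup|\sigma''|$ and the total variation of $\sigma''$. For the softplus, $B=1$.

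Let $p_w(\cdot|x)=\operatorname{softmax}f_w(x)$. As in Ref. [1], the energy is the mean cross-entropy plus $\lambda|w|^2/2N$. We take $\lambda=NT$, so that the Boltzmann distribution at temperature $T$ is $\pi\propto e^{-V}$ with

$$
V(w)=\frac{|w|^2}{2}+\sum_{\mu=1}^P E_\mu(w),\qquad E_\mu=-\beta\ln p_w(y_\mu|x_\mu),\qquad \beta=\frac1{TP}.
$$

We write $\pi_n$ for the distribution that uses only the first $n$ examples, with the same $\beta$. Thus $\pi_0=\mathcal N(0,I)$ is the prior and $\pi_P=\pi$.

We consider two ways of generating the labels.

- **Task A (random teacher).** A vector $w^*\sim\pi_0$ is drawn independently of the inputs, and $y_\mu\sim p_{w^*}(\cdot|x_\mu)$.
- **Task B (linear logits).** Here $y_\mu\sim p^*(\cdot|x_\mu)=\operatorname{softmax}(\Theta x_\mu)$, for a fixed matrix $\Theta$ whose rows satisfy $|\theta_k|^2\le\kappa^2d$.

The noisy spin prototypes $v^{(k)}$ of Ref. [1], divided by $\sqrt d$, are an instance of task B. For flip probability $p_f$ one has $\theta_k=J\sqrt d\,v^{(k)}$ with $J=\frac12\ln\frac{1-p_f}{p_f}$. Our assumptions hold when $J^2d$ is bounded, and in Ref. [1] $J^2d\approx9$.

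The Jacobian $J_\mu=\partial f_w(x_\mu)/\partial w$ satisfies

$$
|J_\mu u|^2\le s^2\sum_j(u_j\cdot x_\mu)^2\le s^2|u|^2. \tag{1}
$$

Since $\nabla E_\mu=\beta J_\mu^{\top}[p_w(\cdot|x_\mu)-e_{y_\mu}]$, we have $|\nabla E_\mu|\le G:=\sqrt2\,\beta s$.

Below, $C$ denotes constants that depend only on $K$ and $\kappa$. We write $\xi_\pm=\max(\pm\xi,0)$.

### B. The pseudo-Langevin algorithm

The pL scheme treats the minibatch noise as Gaussian, estimates the variance of each component from time to time, and subtracts it from the thermal noise. Correlations between components are dropped, on the ground that each variance is a small fraction $\mathcal T$ of the thermal one. This bounds the entries of the neglected matrix but not its spectrum. For perfectly correlated components, its largest eigenvalue is $(N-1)\mathcal T$ in thermal units. We therefore build the friction from the minibatch gradient itself.

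### C. A collisional Langevin (cL) algorithm

Suppose that $n$ examples are in use. The weights carry a velocity $v\in\mathbb R^N$, and the dynamics has three parts.

1. **Flight.** Between jumps, $\dot w=v$ and $\dot v=-w$. This flow is a rotation $\theta_t$ of phase space.
2. **Refreshment.** At rate 1, $v$ is redrawn from $\mathcal N(0,I)$.
3. **Collision.** Let $b$ be a uniformly random minibatch of any size $S$, and let $\zeta\sim\mathcal N(0,1)$. Put

$$
g=\frac1S\sum_{\mu\in b}\nabla E_\mu(w),\qquad \hat g=\frac gG,\qquad \xi=\hat g\cdot v+\sqrt{1-|\hat g|^2}\;\zeta .
$$

A collision with marks $(b,\zeta)$ occurs at rate $nG(1+\xi_+)$ and changes the velocity as

$$
v\to v+(\xi'-\xi)\,\hat g . \tag{2}
$$

Here $\xi'$ has density $(1+\xi'_-)/z_0$ relative to $\mathcal N(0,1)$, with $z_0=1+(2\pi)^{-1/2}$. It is a standard normal with probability $1/z_0$, and minus a Rayleigh variable otherwise.

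Equation (2) combines a force, a rank-one friction and the matching noise. The flight and the subsampling come from the Boomerang sampler [6]. Replacing its reflections by random kicks follows Refs. [11,12]. The particular kick (2) is chosen for the estimates of Sect. III C.

**Proposition 1.** *The measure $\Pi=\pi_n\otimes\mathcal N(0,I)$ is invariant. This holds for any locally Lipschitz $E_\mu\ge0$ and any continuous bound $G(w)>0$ on their gradients that grows polynomially. In particular, it holds for the three-layer ReLU network of Ref. [1].*

*Proof.* Fix $w$ and $b$. The vector $(v,\zeta)$ is a standard Gaussian, and $\xi$ is its component along the unit vector $(\hat g,\sqrt{1-|\hat g|^2})$. A collision replaces this component by $\xi'$ and leaves the others unchanged. Relative to the Gaussian, the outgoing flux is $nG(1+\xi_+)$ and the incoming flux is $nG(1+\xi_-)$. Averaged over $b$ and $\zeta$, incoming minus outgoing flux equals $-v\cdot\sum_\mu\nabla E_\mu$. This is the derivative of $\ln\Pi$ along almost every flight line. Refreshment has zero net flux.

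Hence $\Pi$ solves the integrated (Duhamel) form of the forward equation. The law of the process started from $\Pi$ and killed at explosion is the minimal nonnegative solution, so it is at most $\Pi$. The jump rate is $\Pi$-integrable, so the expected number of jumps in a finite time is finite. There is therefore no explosion, and the law equals $\Pi$. ∎

In practice we cap the rate at a level $\bar\xi$, in the spirit of Ref. [13]. A clock rings at rate $nG(1+\bar\xi)$. At each ring we evaluate one minibatch gradient and apply Eq. (2) with probability $\min\{1,(1+\xi_+)/(1+\bar\xi)\}$. A *step* is one ring or one refreshment. It costs $O(SN)$ operations, and no variance is ever estimated.

A *period* is a run whose duration is an independent exponential variable of mean $\tau$. For a target accuracy $\delta\in(0,1)$ we put $\Lambda=\ln(NP/\delta)$, and call $\lceil8\Lambda\rceil$ periods a *block*. To equilibrate from random weights, we start from $\pi_0\otimes\mathcal N(0,I)$ and run one block for each $n=1,\dots,P$, adding the data sequentially as in Ref. [14].

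## III. Results

**Theorem.** *There is a constant $C_0=C_0(K,\kappa)$ with the following property. Assume $P\ge d^2$, $\Lambda\le d$ and $T\le s\le1$, together with one of these conditions:*

- *task A, with $T=1/P$ and $NT\ge C_0B^2$;*
- *task B, with $\sigma(t)-\sigma(-t)=t$, $T\ge2/P$ and $NT\ge C_0B^2(1+s^2\sqrt m)$.*

*Choose $\tau$ and $\bar\xi$ as in Sect. III D. Then, with probability at least $1-\delta$ over the data, the following statements hold.*

1. *$\pi$ is within $\delta$ in total variation of a $\frac12$-strongly log-concave distribution.*
2. *A block takes at most $Ne^{C\sqrt\Lambda}$ steps on average. If the initial weights have law at most $e^{2\Lambda}\pi$ and $v$ is a fresh Gaussian, one block brings the weights within $\delta$ of $\pi$ in total variation.*
3. *Started from random weights, cL comes within $\delta$ of $\pi$ in total variation after at most $PNe^{C\sqrt\Lambda}$ steps on average.*
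4. *In task B, with $\pi$-probability at least $1-\delta$, the test error of $w$ exceeds the Bayes error by at most $C\sqrt{NT/(s^2m)+s^2}$.*

For the softplus, task A covers the standard scaling $s=1$ for $P\le N/C_0$. Task B covers every fixed ratio $P/N$, with $s=m^{-1/4}$ and $T$ of order $1/N$. With $S=1$, $P\propto N$ and polynomially small $\delta$, a block costs $N^{o(1)}$ epochs.

These regimes lie outside the convex one. For the softplus and $m\ge4K$, *the potential $V$ is non-convex for every dataset whenever $NT<s\sqrt m/8$.* To see this, choose a class $k$ containing at most half of the examples. Give two neurons with readout $e_k$ the weights $\pm Rz$, where $z$ is orthogonal to no input, and set all other weights to zero. As $R\to\infty$, all predictions tend to $e_k$. The Hessian block of a neuron with readout $-e_k$ then tends to

$$
I-\frac{\beta s}{4\sqrt m}\sum_{\mu:\,y_\mu\ne k}x_\mu x_\mu^\top .
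$$

The sum has trace at least $P/2$, so this block has an eigenvalue at most $1-s\sqrt m/(8NT)<0$.

In Sects. III A–C we fix $n\le P$, and $V$ and $\pi$ refer to the first $n$ examples. The hypotheses imply $\beta\le1$ and $N\ge NT\ge C_0B^2$.

### A. The Boltzmann distribution is almost log-concave

Write $V(w)=|w|^2/2+\Phi(f_w)$, where $f_w$ collects the logits of all examples and $\Phi$ is convex and $\beta$-smooth. The *residual* $r(w)=\nabla\Phi(f_w)$ has components $r_\mu=\beta[p_w(\cdot|x_\mu)-e_{y_\mu}]$. For an arbitrary array $r$, define the seminorm

$$
\|r\|_*=\frac{2s}{\sqrt m}\max_k\,\sup_{z\in\mathbb R^d}\Big\|\sum_\mu r_{\mu k}\,\sigma''(z\cdot x_\mu)\,x_\mu x_\mu^\top\Big\|_{\rm op}.
$$

For fixed $r$, the Hessian of $w\mapsto\langle r,f_w\rangle$ is block diagonal over neurons. Its norm is at most $\|r\|_*/2$ at *every* $w$. Consequently, on the set $\mathcal A=\{w:\|r(w)\|_*\le1\}$,

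$$
\nabla^2V\succeq\tfrac12I+H,\qquad u^\top Hu=\beta\sum_\mu\operatorname{Var}_{k\sim p_w(\cdot|x_\mu)}\big[(J_\mu u)_k\big]. \tag{3}
$$

Convexity on $\mathcal A$ alone would not exclude several wells. We therefore restrict the Legendre representation of the loss and define

$$
\tilde V(w)=\frac{|w|^2}2+\max_{\|r\|_*\le1}\big[\langle r,f_w\rangle-\Phi^*(r)\big],\qquad\tilde\pi\propto e^{-\tilde V}.
$$

This potential has the following properties.

- It is a maximum of $\frac12$-strongly convex functions, so it is $\frac12$-strongly convex.
- It satisfies $\tilde V\le V$, with equality on $\mathcal A$.
- Since $\Phi^*$ is strongly convex, the maximizer is unique and Lipschitz in $w$. It lies in the domain of $\Phi^*$, where $|r_\mu|\le\sqrt2\beta$. Hence $\nabla\tilde V$ is Lipschitz and $|\nabla\tilde V-\nabla V|\le2nG$.

Log-concave surrogates were used by Nickl and Wang [15], who modify the likelihood outside a small ball around the truth. Here the modification acts on the residuals, and no such ball is needed.

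We use two standard consequences of $\frac12$-strong convexity [16]. For Lipschitz $F$,

$$
\operatorname{Var}_{\tilde\pi}F\le2\,\mathbb E_{\tilde\pi}|\nabla F|^2,\qquad \mathbb E_{\tilde\pi}e^{F-\mathbb E_{\tilde\pi}F}\le e^{{\rm Lip}(F)^2}. \tag{4}
$$

**Lemma 1.** *Suppose $\pi(\|r(w)\|_*>\frac12)\le\varepsilon$ and $\varepsilon':=64B^2P^2\varepsilon\le\frac12$. Then $\|\pi-\tilde\pi\|_{\rm TV}\le\varepsilon'$. The density $\rho=d\pi/d\tilde\pi$ is at most $2$ everywhere and at least $1$ on $\mathcal A$.*

*Proof.* We have $\|r\|_*\le2B\sum_\mu|r_\mu|$, and each $r_\mu(w)$ is 1-Lipschitz by Eq. (1). So $w\mapsto\|r(w)\|_*$ is $2BP$-Lipschitz.

Let $q_1,q_2,q_3$ be the $\tilde\pi$-probabilities that this function lies in $[0,\frac12]$, $(\frac12,1]$ and $(1,\infty)$. The two measures are proportional on $\mathcal A$, so $q_1>0$ and $q_2\le2\varepsilon q_1$. Apply the first inequality in Eq. (4) to $F=\min\{1,(2-2\|r(w)\|_*)_+\}$. This gives

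$$
q_1q_3\le\operatorname{Var}_{\tilde\pi}F\le2(4BP)^2q_2 ,
$$

and hence $q_3\le\varepsilon'$.

The partition functions satisfy $(1-q_3)\tilde Z\le Z\le\tilde Z$, and $\rho=(\tilde Z/Z)e^{\tilde V-V}$. Both bounds on $\rho$ follow. Finally, $\|\pi-\tilde\pi\|_{\rm TV}=\mathbb E_{\tilde\pi}(1-\rho)_+\le q_3$. ∎

### B. Residuals and friction at equilibrium

Put $t=16\Lambda\le16d$. The following concentration estimates are proved in the Appendix.

**Lemma 2.** *With probability at least $1-2e^{-t}$, the inputs satisfy*

$$
\sup_{|u|=1}\sum_{\mu\le P}(u\cdot x_\mu)^4\le\frac{CP}{d^2},\qquad
\Big\|\sum_{\mu\in I}x_\mu x_\mu^\top\Big\|_{\rm op}\le C\Big(1+\frac{|I|\Lambda}d\Big)\quad\text{for all } I. \tag{5}
$$

*For such inputs, every array $r$ obeys*

$$
\|r\|_*^2\le\frac{CB^2s^2P}{Nd}\,|r|^2. \tag{6}
$$

*If instead the $r_\mu$ are independent and centered, with $|r_{\mu k}|\le\beta$, then with probability at least $1-e^{-t}$*

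$$
\|r\|_*^2\le CB^2\beta^2s^2\,\frac PN\le\frac C{C_0}. \tag{7}
$$

The friction generated by the collisions is measured by the matrix

$$
\Gamma(w)=\frac nG\,\mathbb E_b[gg^\top]\preceq\frac1G\sum_\mu\nabla E_\mu\nabla E_\mu^\top .
$$

**Lemma 3.** *Let $p_0=e^{-C\sqrt\Lambda}$ and $\chi=C\Lambda NT/(sp_0)$, with large enough constants, and let*

$$
\mathcal G=\{w:\ \|r(w)\|_*\le\tfrac12,\ \ \Gamma(w)\preceq\chi\nabla^2V(w)\}.
$$

*If $C_0$ is large enough, the average of $\pi(\mathcal G^c)$ over the data is at most $CPe^{-t}$.*

*Proof.* All probabilities refer to the joint law of the data and of $w\sim\pi$. We call an example an *outlier* if $p_w(y_\mu|x_\mu)<p_0$, and denote the set of outliers by $I$.

*Task A.* Since $\beta=1$, $\pi$ is the Bayesian posterior. So $w$ and the data have the same joint law as $w^*$ and the data (the Nishimori identity). Given $w^*$ and the inputs, the residuals $r_\mu(w^*)$ are independent and centered. Equation (7) gives $\|r\|_*\le\frac12$ outside an event of probability $3e^{-t}$.

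Each logit is a centered, 1-Lipschitz function of the Gaussian vector $w^*$. All logits are thus bounded by $\sqrt{2t}$, and $I$ is empty, outside an event of probability $2KPe^{-t}$.

*Task B.* We use Zhang's argument for tempered posteriors [17]. Let

$$
\mathcal R(w)=\prod_\mu\Big[\frac{p_w(y_\mu|x_\mu)}{p^*(y_\mu|x_\mu)}\Big]^\beta,\qquad\text{so that}\qquad \pi=\frac{\mathcal R\,\pi_0}{\mathbb E_{\pi_0}\mathcal R}.
$$

Let $\nu$ be the prior with each $w_j$ shifted by $2K\Theta^\top a_j/(s\sqrt m)$. The identity $\sigma(z)-\sigma(-z)=z$ gives $\mathbb E_\nu f_w(x)=\Theta x$. Moreover,

$$
\mathbb E_\nu|f_w(x)-\Theta x|^2\le s^2,\qquad{\rm KL}(\nu\|\pi_0)=\frac{2K}{s^2}\sum_k|\theta_k|^2 .
$$

The cross-entropy is 1-smooth in the logits. Jensen's inequality therefore gives, for every dataset,

$$
\mathbb E_{\pi_0}\mathcal R\ge e^{-D},\qquad D=\frac{2K^2\kappa^2d}{s^2}+\frac{s^2}{2T}. \tag{8}
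$$

Put $\Delta_w(x)=\sum_k\big(\sqrt{p_w(k|x)}-\sqrt{p^*(k|x)}\big)^2$. Since $2\beta\le1$,

$$
\mathbb E_y\Big[\frac{p_w(y|x)}{p^*(y|x)}\Big]^\beta\le\Big(1-\frac{\Delta_w(x)}2\Big)^{2\beta}\le e^{-\beta\Delta_w(x)}. \tag{9}
$$

By Eqs. (8) and (9), outside an event of probability $e^{-t}$,

$$
\beta\sum_\mu\Delta_w(x_\mu)\le D+t. \tag{10}
$$

We will also use

$$
\frac{s^2(D+t)}d\le C\Big(1+\frac{s^4m}{NT}\Big)\le C\,NT. \tag{11}
$$

Split $r_\mu=\beta(p_w-p^*)+\beta(p^*-e_{y_\mu})$. The second part satisfies Eq. (7). Because $|p_w-p^*|^2\le4\Delta_w$, Eqs. (6), (10) and (11) bound the squared seminorm of the first part by

$$
\frac{CB^2}{NT}\Big(1+\frac{s^4m}{NT}\Big)\le\frac C{C_0}.
$$

Hence $\|r\|_*\le\frac12$.

Outside an event of probability $2KPe^{-t}$, all $|\theta_k\cdot x_\mu|$ are at most $\kappa^2\sqrt t$, so all $p^*(k|x_\mu)$ are at least $4p_0$. An outlier then has $\Delta_w(x_\mu)\ge p_0$. By Eq. (10),

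$$
|I|\le\frac{D+t}{\beta p_0}. \tag{12}
$$

*Friction, in both tasks.* For a probability vector $p$ and any $z\in\mathbb R^K$, we have $p_y(z_y-\mathbb E_pz)^2\le\operatorname{Var}_pz$. We apply this with $z=J_\mu u$ for $\mu\notin I$, and use Eq. (1) for $\mu\in I$. The result is

$$
\Gamma\preceq\frac{\beta}{Gp_0}\,H+G\,\Big\|\sum_{\mu\in I}x_\mu x_\mu^\top\Big\|_{\rm op}\mathrm{Id}.
$$

The first coefficient equals $1/(\sqrt2sp_0)$. The second is at most $C\Lambda NT/(sp_0)$, by Eqs. (5), (11) and (12). Equation (3) now gives $\Gamma\preceq\chi\nabla^2V$. ∎

### C. Relaxation of the cL dynamics

We adapt the hypocoercivity method of Ref. [18], which was applied to piecewise deterministic samplers in Ref. [19]. In our setting curvature is available only on $\mathcal G$, and the friction is compared with the Hessian instead of being bounded uniformly. Unmarked norms and scalar products are those of $L^2(\Pi)$.

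**Lemma 4.** *Suppose $\pi(\mathcal G^c)\le\varepsilon$, with $\varepsilon$ as in Lemma 1. Start the uncapped dynamics from a density $h_0\le M$ relative to $\Pi$. Let $h$ be the density after one period with $\tau\ge C(1+\chi)$. Then $h\le M$ and*

$$
\|h-1\|\le\tfrac12\|h_0-1\|+CM(1+nG)\sqrt\varepsilon .
$$

*Proof.* Invariance of $\Pi$ gives $h\le M$ and $\|h-1\|\le a:=\|h_0-1\|$. Let $\bar h(w)$ be the average of $h$ over $v$. Let $\operatorname{Var}_\xi$ denote the variance over a standard Gaussian $\xi$, at fixed $w$, $b$ and remaining components of $(v,\zeta)$. The Appendix proves the dissipation inequality

$$
\|h-\bar h\|^2+\frac{nG}{z_0}\,\mathbb E\operatorname{Var}_\xi h\le\frac{a^2}\tau. \tag{13}
$$

It remains to bound $\bar h-1$.

*Test functions.* Put $\mathsf A=\nabla^2_{\rm tr}-\nabla V\cdot\nabla$ and $\tilde{\mathsf A}=\nabla^2_{\rm tr}-\nabla\tilde V\cdot\nabla$, where $\nabla^2_{\rm tr}$ is the Laplacian in $w$. Take $\varphi\in C_c^\infty(\mathbb R^N)$ with $\mathbb E_{\tilde\pi}(\tilde{\mathsf A}\varphi)^2=1$. Integration by parts gives Bochner's identity,

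$$
\mathbb E_{\tilde\pi}\big[\|\nabla^2\varphi\|_F^2+\nabla\varphi^\top\nabla^2\tilde V\,\nabla\varphi\big]=1 .
$$

We have $\rho\le2$, and $V=\tilde V$ in a neighbourhood of $\mathcal G$. Therefore

$$
\mathbb E_\pi\|\nabla^2\varphi\|_F^2\le2,\qquad\mathbb E_\pi|\nabla\varphi|^2\le4,\qquad\mathbb E_\pi\big[1_{\mathcal G}\,\nabla\varphi^\top\Gamma\nabla\varphi\big]\le2\chi. \tag{14}
$$

Let $\psi=v\cdot\nabla\varphi$ and $\omega(\xi)=(1+\xi_+)(\xi-\mathbb E\xi')$. Since $\mathbb E\xi'=-1/(2z_0)$, the Gaussian mean of $\omega$ is $1$. The generator $\mathsf L$ of the dynamics acts as

$$
\mathsf L\psi=\mathsf A\varphi+\big(v^\top\nabla^2\varphi\,v-\nabla^2_{\rm tr}\varphi-v\cdot\nabla\varphi\big)-n\,\mathbb E_{b,\zeta}\big[(g\cdot\nabla\varphi)(\omega(\xi)-1)\big]. \tag{15}
$$

Dynkin's formula at the exponential time gives

$$
|\langle h,\mathsf L\psi\rangle|=\frac{|\langle h-h_0,\psi\rangle|}\tau\le\frac{4a}\tau .
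$$

We now pair $h$ with each of the three terms of Eq. (15).

*First term.* Since $\mathbb E_\pi\mathsf A\varphi=0$, it contributes $\mathbb E_\pi[(\bar h-1)\mathsf A\varphi]$. The operators $\mathsf A$ and $\tilde{\mathsf A}$ agree on $\mathcal G$. Replacing one by the other thus costs at most $2nGM\,\mathbb E_\pi[1_{\mathcal G^c}|\nabla\varphi|]\le4nGM\sqrt\varepsilon$.

*Second term.* It has zero mean in $v$, and its squared norm is $2\mathbb E_\pi\|\nabla^2\varphi\|_F^2+\mathbb E_\pi|\nabla\varphi|^2\le8$. By Eq. (13) it contributes at most $Ca/\sqrt\tau$.

*Third term.* The function $\omega-1$ is centered and has finite variance. The contribution of $\mathcal G$ is therefore at most

$$
Cn\,\mathbb E\big[1_{\mathcal G}\,|g\cdot\nabla\varphi|\sqrt{\operatorname{Var}_\xi h}\,\big]
\le C\big(\mathbb E_\pi[1_{\mathcal G}\nabla\varphi^\top\Gamma\nabla\varphi]\big)^{1/2}\big(nG\,\mathbb E\operatorname{Var}_\xi h\big)^{1/2}
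\le Ca\sqrt{\chi/\tau}.
$$

The contribution of $\mathcal G^c$ is at most $CnGM\sqrt\varepsilon$.

Collecting these bounds, we obtain

$$
\big|\mathbb E_{\tilde\pi}[\rho(\bar h-1)\,\tilde{\mathsf A}\varphi]\big|\le Ca\sqrt{(1+\chi)/\tau}+CnGM\sqrt\varepsilon. \tag{16}
$$

*Conclusion.* The functions $\tilde{\mathsf A}\varphi$ are dense in the mean-zero subspace of $L^2(\tilde\pi)$. Indeed, a function $F$ orthogonal to all of them solves $\tilde{\mathsf A}F=0$ weakly, and lies in $H^1_{\rm loc}$ by elliptic regularity. For a cutoff $\eta$ it satisfies $\int\eta^2|\nabla F|^2d\tilde\pi\le4\int|\nabla\eta|^2F^2d\tilde\pi$, so it is constant.

The function $\rho(\bar h-1)$ has $\tilde\pi$-mean zero. Hence the right side of Eq. (16) bounds its $L^2(\tilde\pi)$ norm. Since $\rho\ge1$ on $\mathcal G$,

$$
\|\bar h-1\|^2\le\mathbb E_{\tilde\pi}\big[\rho^2(\bar h-1)^2\big]+M^2\varepsilon .
$$

Together with Eq. (13), this proves the lemma. ∎

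### D. Cost of sampling

We can now prove parts 1–3 of the Theorem. Set

$$
\varepsilon=e^{-12\Lambda},\qquad M=e^{2\Lambda},\qquad\tau=C(1+\chi),\qquad\bar\xi=C\sqrt\Lambda .
$$

By Lemma 3 and Markov's inequality, the bound $\pi_n(\mathcal G^c)\le\varepsilon$ holds for all $n\le P$, except with probability $CP^2e^{-4\Lambda}\le\delta/2$ over the data. On this event, Lemma 1 applies with $\varepsilon'\le64e^{-10\Lambda}\le\min\{\delta,\frac12\}$. This proves part 1.

Since $PG=\sqrt2s/T\ge1$, the mean number of steps in a block is at most

$$
\lceil8\Lambda\rceil\,\tau\,[1+PG(1+\bar\xi)]\le C\Lambda^{5/2}N/p_0\le Ne^{C\sqrt\Lambda}.
$$

Start a block from a density at most $M$. Iterating Lemma 4, the uncapped dynamics ends within

$$
2^{-8\Lambda}M+CMP\sqrt\varepsilon\le Ce^{-3\Lambda}
$$

of $\Pi$ in total variation.

The capped and uncapped dynamics can be coupled until the first collision caused by the excess rate $nG(\xi-\bar\xi)_+$. Under $\Pi$ the variable $\xi$ is standard Gaussian, and the uncapped law never exceeds $M\Pi$. The mean number of excess collisions is thus at most $MNe^{C\sqrt\Lambda}e^{-\bar\xi^2/2}$. This is at most $e^{-3\Lambda}$ when the constant in $\bar\xi$ is large enough, which proves part 2.

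For part 3, let $F=d\pi_{n-1}/d\pi_n=e^{E_n}\,\mathbb E_{\pi_{n-1}}e^{-E_n}$. Using $\pi_{n-1}\le2\tilde\pi_{n-1}$ and the second inequality in Eq. (4),

$$
\mathbb E_{\pi_{n-1}}F\le4e^{2G^2}\le4e^4 .
$$

Conditioning $\pi_{n-1}$ on $\{F\le M/2\}$ changes it by at most $C/M$ in total variation, and gives a law at most $M\pi_n$. So the $n$th block maps $\pi_{n-1}\otimes\mathcal N(0,I)$ to within $Ce^{-2\Lambda}$ of $\pi_n\otimes\mathcal N(0,I)$. Markov kernels contract total variation, so the errors of successive blocks add. Their sum is at most $CPe^{-2\Lambda}\le\delta$, which proves part 3. ∎

### E. A single sample at intermediate temperature generalizes

Consider task B with $n=P$, and let $\bar\Delta_w=\mathbb E_x\Delta_w(x)$. Equation (9) also holds when the input is averaged over, with $\bar\Delta_w$ in place of $\Delta_w(x)$. Together with Eq. (8), it shows that $\bar\Delta_w\le T(D+t)$ outside an event of joint probability $e^{-t}$.

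The excess classification error is at most

$$
\mathbb E_x|p_w-p^*|_1\le2\bar\Delta_w^{1/2}\le C\sqrt{Td/s^2+s^2}.
$$

Markov's inequality over the data, with failure probability $e^{-t}/\delta\le\delta/2$, proves part 4. ∎

For $s=m^{-1/4}$ and $T$ of order $1/N$, the excess error is $O(m^{-1/4})$. No validation set or stopping rule is used.

### F. ReLU units

The dependence on $B$ lets us treat ReLU networks at a larger width.

**Corollary.** *Consider task A for a ReLU network, with $T=1/P\le s$, $P\ge d^2$, $\Lambda\le d$ and $N\ge C_0P^{5/3}\delta^{-4/3}$. Run cL with the activation $\sigma_\epsilon(z)=\epsilon\ln(1+e^{z/\epsilon})$, where $\epsilon=(\delta^2/P)^{1/3}$. After the number of steps in part 3, its total variation distance from the Boltzmann distribution of the ReLU network is at most $3\delta$, on average over the data.*

*Proof.* We may take $B=1/\epsilon$, so the Theorem applies to the smoothed model.

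For standard Gaussian $z$, we have $\mathbb E(\sigma_\epsilon(z)-z_+)^2\le\epsilon^2\,\mathbb Ee^{-2|z|/\epsilon}\le\epsilon^3$. The readouts sum to zero, so the two teachers' logits differ by at most $\epsilon^3$ in mean square. The relative entropy between the two joint laws of teacher and data is therefore at most $P\epsilon^3/2$. By Pinsker's inequality, they are within $\delta/2$ in total variation.

In the smoothed model, the joint law of output and data is within $2\delta$ of that of teacher and data. Replacing each of these two laws by its ReLU counterpart adds at most $\delta/2$. ∎

## IV. Discussion and Conclusions

For networks with one hidden layer, the central claim of Ref. [1] can be turned into a theorem. A dynamics that evaluates one minibatch per step samples the Boltzmann distribution at $P\propto N$ with a controlled error, and it relaxes in $N^{o(1)}$ epochs. The Gaussian, diagonal and frozen-variance approximations of pL are not needed. The only bias in the cL update comes from the cap, and it decays as $e^{-\bar\xi^2/2}$.

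The gain over earlier mixing results comes from using typical residuals instead of worst-case ones. Global convexity requires $T\gtrsim s\sqrt m/N$, whereas for a random teacher $T\gtrsim1/N$ suffices. Equivalently, a width of order $P/d$ suffices, which can be as small as order $\sqrt P$. Annealing through distributions that are well behaved only with high probability is also the strategy of Ref. [20] for spherical spin glasses.

Our result does not contain those of Refs. [7,8]. Reference [7] proves a global inequality and also samples the output layer, and Ref. [8] needs no model for the labels. We fix the readouts and assume one of two data models.

There are further limitations. For the three-layer network of Ref. [1] we prove exact invariance, but not fast mixing. For ReLU units, our mixing bound requires a width of order $P^{5/3}/d$. The constants are not optimized, and we report no simulations, so we make no claim about wall-clock time relative to pL.

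Finally, our theorem says nothing about $T<1/P$. For the largest network of Ref. [1], $1/P\approx1.99\cdot10^{-7}$, which matches the temperature $2\cdot10^{-7}$ below which overfitting was observed there. Whether the transition lies exactly at the Bayesian temperature $1/P$ is an open question.

## Appendix

### Proof of Lemma 2

*Equation (5).* Fix a unit vector $u$ and let $X_\mu=\sqrt d\,(u\cdot x_\mu)/\kappa$, so that $\mathbb Ee^{X_\mu^2}\le2$. Put $Y_\mu=\min\{X_\mu^4/\sqrt P,\,X_\mu^2\}$. Then

$$
\mathbb Ee^{Y_\mu/2}\le1+\frac{\mathbb E\big[X_\mu^4e^{X_\mu^2/2}\big]}{2\sqrt P}\le1+\frac C{\sqrt P}.
$$

Since $\sqrt P\ge d\ge t/16$, we have $\sum_\mu Y_\mu\le C\sqrt P$ except with probability $5^{-d}e^{-t}$. On this event $X_\mu^4\le C\sqrt P\,Y_\mu$ for every $\mu$, and so $\sum_\mu X_\mu^4\le CP$. A union bound over a $\frac12$-net of the sphere, of size at most $5^d$, gives the first inequality.

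For the second, note that $\mathbb E\exp\sum_{\mu\in I}X_\mu^2\le2^{|I|}$. Take a union bound over the same net and over the at most $P^i$ sets of each size $i$. With probability at least $1-e^{-t}$, this gives $\sum_{\mu\in I}X_\mu^2\le t+2d+|I|\ln(4P)$ for all $I$ and all points of the net. The second inequality follows.

*Equation (6).* This is the Cauchy–Schwarz inequality combined with Eq. (5).

*Equation (7).* Write $\sigma''(z\cdot x)=\sigma''(-\infty)+\int1[z\cdot x>c]\,d\sigma''(c)$. Then

$$
\sup_z\Big|\sum_\mu r_{\mu k}\,\sigma''(z\cdot x_\mu)\,c_\mu\Big|\le B\sup_{\mathcal H}\Big|\sum_{x_\mu\in\mathcal H}r_{\mu k}\,c_\mu\Big|,\qquad c_\mu=(u\cdot x_\mu)^2,
$$

where $\mathcal H$ ranges over half-spaces, the empty set and $\mathbb R^d$. Let $|c|^2=\sum_\mu c_\mu^2$. By Hoeffding's inequality, the process on the right has sub-Gaussian increments for the metric $C\beta|c|\,\|1_{\mathcal H}-1_{\mathcal H'}\|_{L^2(q)}$, where $q$ gives mass $c_\mu^2/|c|^2$ to $x_\mu$.

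We use two standard facts (Ref. [21], Theorems 8.3.18 and 8.1.6).

- A class of VC dimension $d+1$ has $\eta$-covering numbers at most $(2/\eta)^{Cd}$ in $L^2(q)$, for every probability measure $q$.
- With probability at least $1-2e^{-t'}$, the oscillation of a sub-Gaussian process is at most a constant times the sum of its entropy integral and $\sqrt{t'}$ times its diameter.

With this probability, the supremum over $\mathcal H$ is therefore at most $C\beta|c|\sqrt{d+t'}$. Take $t'=t+d\ln9+\ln2K$, and use a union bound over $k$ and over a $\frac14$-net of unit vectors $u$, of size at most $9^d$. Since $|c|^2\le CP/d^2$, we obtain $\|r\|_*^2\le CB^2\beta^2s^2P/(md)$. The last inequality in Eq. (7) follows from $\beta^2s^2P\le1/T$. ∎

### Proof of the dissipation inequality (13)

In this proof $t$ denotes time. Let $Z_t$ be the stationary process, and $\mathsf P_t$ its strongly continuous contraction semigroup on $L^2(\Pi)$. The function $h=\tau^{-1}\int_0^\infty e^{-t/\tau}\mathsf P_t^*h_0\,dt$ lies in the domain of $\mathsf L^*$, and $\mathsf L^*h=(h-h_0)/\tau$. Hence

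$$
\lim_{t\to0}\frac{\mathbb E[h(Z_t)-h(Z_0)]^2}{2t}=\frac{\langle h_0-h,\,h-1\rangle}\tau\le\frac{a^2}\tau .
$$

Let $\mathsf J(z,dz')$ be the jump kernel. Keep only the trajectories with exactly one jump in $[0,t]$, from $z$ to $z'$ at time $\alpha t$. The quotient on the left is then at least

$$
\frac12\int_0^1d\alpha\int\Pi(dz)\,\mathsf J(z,dz')\,W_{t,\alpha}(z,z')\,\big[h(\theta_{(1-\alpha)t}z')-h(\theta_{-\alpha t}z)\big]^2 .
$$

Here $W_{t,\alpha}$ is the product of the two no-jump probabilities and the density ratio $\Pi(\theta_{-\alpha t}z)/\Pi(z)$. It tends to 1 pointwise as $t\to0$.

The measure $\Pi\mathsf J$ is finite, and its marginals are absolutely continuous by the proof of Proposition 1. Since $\theta_t$ is a rotation, $h\circ\theta_t\to h$ in measure for both marginals. Fatou's lemma gives

$$
\frac12\int\Pi(dz)\,\mathsf J(z,dz')\,[h(z')-h(z)]^2\le\frac{a^2}\tau .
$$

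Refreshment contributes $\|h-\bar h\|^2$ to the left side. For collisions, the rate is at least $nG$, and the density of $\xi'$ is at least $1/z_0$ times the Gaussian one. They therefore contribute at least $(nG/z_0)\,\mathbb E\operatorname{Var}_\xi h$. ∎
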